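\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ct}[1]{\underline{#1}}
\newcommand{\return}{\mathsf{return}\;}
\newcommand{\force}{\mathsf{force}\;}
\newcommand{\thunk}{\mathsf{thunk}\;}
\newcommand{\toin}[3]{#1\;\mathsf{to}\;#2\;\mathsf{in}\;#3}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\rd}{\mathsf{get}}
\newcommand{\wrt}{\mathsf{put}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\Dcat}{\mathcal{D}}
\newcommand{\Ecat}{\mathcal{E}}
\newcommand{\Kcat}{\mathcal{K}}
\newcommand{\Vcat}{\mathcal{V}}
\newcommand{\Dom}{\mathbb{S}}
\newcommand{\la}{\leftarrow}
\newcommand{\La}{\Leftarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
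\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{A Classification of Dependent Kleisli Extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V\'ak\'ar's calculus dCBPV+ adds to dependently typed call-by-push-value (dCBPV-) a sequencing rule whose result type may mention the computation being run. Its models have been described as models of dCBPV- with extra structure, whose existence was examined one monad at a time.

We classify these models. With extensional identity types, the extra structure is unique when it exists. It exists precisely when the monad is a sum of modalities $TA\cong\Sigma_{u:T1}O_uA$ in which $O_u$ forces $u$ to be the trivial computation. In particular, we determine all examples on sets, and all writer, reader, state and continuation examples over an arbitrary model of extensional type theory.

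We also find the exact equational cost of the rule. Over any simply typed theory with an error or divergence, dCBPV+ is conservative over call-by-push-value with one additional equation. The proof extends the representation theorem of Bucalo, F\"uhrmann and Simpson to non-commutative monads and to sums.

Finally, we show that the restriction on effects comes from the $\eta$-law for identity types. Without that law, every monad on sets gives a model.
\end{abstract}

\tableofcontents

\section{Introduction}
In a dependently typed language with effects, one has to decide what type to give to $\toin{M}{x}{N}$ when the type of $N$ mentions $x$. V\'ak\'ar \cite{V15} studies two answers within Levy's call-by-push-value (CBPV) \cite{Levy}. The calculus dCBPV- forbids such dependency, and every indexed monad on a model of type theory gives a model of it. The calculus dCBPV+ lets the result type refer to the thunk of $M$. This rule, called dependent Kleisli extension, is what makes the call-by-value (CBV) and call-by-name (CBN) translations of dependent type theory well typed.

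The semantics theorem for dCBPV+ in \cite{V15} takes dependent Kleisli extensions as additional data, and does not say when they can be found. That paper constructs them for exceptions and, with intensional identity types, for recursion. It refutes them for the writer, reader and state monads on sets, suggests that other categories might do better, and leaves erratic choice and control unresolved. It also expects that one monad can carry several inequivalent extensions. The programme is continued in \cite{V16,V17}, but we know of no general criterion.

Other work has mostly changed the calculus. Ahman, Ghani and Plotkin \cite{AGP} handle the bound variable with computational $\Sigma$-types. P\'edrot and Tabareau \cite{PT}, following Herbelin \cite{Herbelin}, show that observable effects, substitution and dependent elimination are jointly inconsistent, and they design another dependent CBPV around this fact. Their obstruction concerns the inhabitation of the empty type. It does not decide which monads model dCBPV+, where $F0$ may well be inhabited.

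\medskip
Two families of monads point towards the answer. The first consists of the modalities of Rijke, Shulman and Spitters \cite{RSS}, which are idempotent monads with a dependent elimination principle. The second consists of the partial map classifiers of Rosolini's dominances \cite{Rosolini}. Bucalo, F\"uhrmann and Simpson \cite{BFS} show that these are described equationally by commutativity and one further law, and Uustalu and Veltri \cite{UV} study them as containers. Neither family contains the exception monad with two exceptions.

Our main result, theorem \ref{thm:main}, identifies the common generalization. Split $TA$ into its fibres $O_uA$ over $T1$. A model of dCBPV- is a model of dCBPV+ if and only if every $O_u$ is a modality under which $u$ becomes trivial, and then it is one in exactly one way. Nothing is assumed about the monad, and the underlying model of type theory is arbitrary. Thus dCBPV+ expresses a \emph{property} of a monad, which can be checked by writing down one term satisfying two equations. We use this in section \ref{sec:models} to settle the cases of writing, reading, state, choice and continuations. In section \ref{sec:op} we show that repairing subject reduction for printing, state or choice, as is done with subtyping in \cite{V15}, makes these effects equationally trivial.

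Theorem \ref{thm:cons} then shows that the lifting equation of \cite{BFS}, without commutativity, accounts for all the simply typed consequences of dCBPV+, in any theory with an error or divergence. All of this concerns the calculus as defined in \cite{V15}, with extensional identity types. In section \ref{sec:int} we drop their $\eta$-law and construct a model for every monad on $\Set$.

\section{Dependently Typed Call-by-Push-Value, A Recap}
The calculi and the notion of dCBPV- model in this section are those of \cite{V15}.

\subsection{Syntax}
Value types $A$ and computation types $\ct B$ may depend on values, and are generated by
\[
A::=U\ct B\mid 1\mid \Sigma_{1\le i\le n}A_i\mid\Sigma_{x:A}A'\mid\Id_A(V,V'),\qquad
\ct B::=FA\mid\Pi_{1\le i\le n}\ct B_i\mid\Pi_{x:A}\ct B.
\]
All connectives have their $\beta$- and $\eta$-laws, and we may pattern match into values as well as computations. In particular, $\mathsf{thunk}$ and $\mathsf{force}$ are mutually inverse. Identity types are \emph{extensional}: they have at most one element, and an element of $\Id_A(V,V')$ makes $V$ and $V'$ judgementally equal. We write $2=1+1$, with elements $0,1$.

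We put $T:=UF$ and $\eta V:=\thunk\return V$. In dCBPV-, the type of $\toin MxN$ is that of $N$, which must not mention $x$. The calculus dCBPV+ has the rule
\begin{equation}\label{eq:rule}
\frac{\Gamma,z:TA,\Gamma'\vdash\ct B\ \mathsf{ctype}\qquad
\Gamma\vdash M:FA\qquad
\Gamma,x:A,\Gamma'[\eta x/z]\vdash N:\ct B[\eta x/z]}
{\Gamma,\Gamma'[\thunk M/z]\vdash\toin MxN:\ct B[\thunk M/z]}.
\end{equation}
In both calculi, the following equations are imposed whenever their two sides have the same type. Here $\alpha$ is a fresh variable or an index.
\begin{gather*}
\toin{(\return V)}xN=N[V/x],\qquad \toin Mx{\return x}=M,\\
\toin{(\toin MxN)}y{N'}=\toin Mx{(\toin Ny{N'})},\qquad
\toin Mx{\lambda_\alpha N}=\lambda_\alpha(\toin MxN).
\end{gather*}
Type annotations are suppressed. In dCBPV+, an annotation that mentions $\thunk M$ outside the scope of $x$ may mention $\eta x$ in its place inside that scope. For example, in the associativity law $y$ may have type $A'[\thunk M/z]$ on the left and $A'[\eta x/z]$ on the right.

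We usually identify computations with their thunks. We write $x\la t;k$ for \emph{non-dependent} sequencing of $t:TA$ and $k:U\ct B$, and $t;k$ if $x$ is unused. Finally, we put
\[
\skp:=\eta\langle\rangle:T1,\qquad |t|:=(t;\skp):T1,
\]
and call $|t|$ the \emph{shape} of $t$. The monad laws give $t;k=|t|;k$ and $|Tf(t)|=|t|$.

\subsection{Categorical Semantics}
A \emph{dCBPV- model} consists of two strict indexed categories $\Ccat,\Dcat$ over a category of contexts, and an indexed adjunction $F\dashv U$ between them. The category $\Ccat$ has full and faithful democratic comprehension, $\Sigma$-types, extensional $\Id$-types and finite sums. The category $\Dcat$ has finite products and $\Pi$-types, and admits case analysis on the sums of $\Ccat$. We reason in the internal language of such a model. We use the following fact from \cite[section 3.3]{V15}: if $\Ccat$ is a model of pure extensional dependent type theory (DTT) with $\Pi$-types, then the fibrewise Eilenberg--Moore adjunction of any indexed monad on $\Ccat$ is a dCBPV- model.

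\begin{definition}[dCBPV+ Model]\label{def:plus}
A \emph{dependent Kleisli extension} on a dCBPV- model is an operation
\[
\Gamma,x:A,\Gamma'[\eta x/z]\vdash f:U\ct B[\eta x/z]\qquad\longmapsto\qquad\Gamma,z:TA,\Gamma'\vdash f^*:U\ct B
\]
that commutes with substitution and validates the equations above when it is used to interpret rule \eqref{eq:rule}. A \emph{dCBPV+ model} is a dCBPV- model with such an operation.
\end{definition}

\begin{remark}
In \cite{V15} these requirements are presented as laws of unitality, composition and agreement with ordinary Kleisli extension. For the interpretation to be sound, the composition law has to cover the instances of associativity in which the first sequencing is dependent. We use such instances below, and have phrased the definition in terms of the equations in order to make this explicit.
\end{remark}

\section{Dependent Kleisli Extensions with Extensional Identity Types}

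\subsection{Syntax}
We begin by reducing rule \eqref{eq:rule} to a single instance. The device is the familiar one of remembering an equation while performing an elimination. For $t:TA$, put
\[
P(t):=\Sigma_{x:A}\Id_{TA}(\eta x,t),
\]
and let $\pi:P(t)\to A$ be the projection.

\begin{definition}[Certificate]
A \emph{certificate} of $\Gamma\vdash t:TA$ is a term $\Gamma\vdash s:TP(t)$ with $T\pi(s)=t$.
\end{definition}

A certificate behaves like $t$, but returns with each result $x$ a proof that $t=\eta x$. The notion makes sense in dCBPV-.

\begin{theorem}[Generic Certificate]\label{thm:syn}
In dCBPV+, let $\theta(z):TP(z)$ be the thunk of $\toin{\force z}x{\return\langle x,\refl\rangle}$.
\begin{enumerate}
\item The term $\theta(z)$ is a certificate of $z$, and $\theta(\eta a)=\eta\langle a,\refl\rangle$.
\item Every dependent Kleisli extension is given by $f^*=(\langle x,p\rangle\la\theta(z);f)$.
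\item For $t:TA$ and $x:A,z:TA\vdash k(x,z):U\ct B$, with $\ct B$ independent of $x$ and $z$,
\begin{equation}\tag{L}\label{eq:L}
x\la t;\,k(x,t)\;=\;x\la t;\,k(x,\eta x).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Rule \eqref{eq:rule} types $\theta(z)$, with $\ct B=FP(z)$ and with any trailing context $\Gamma'$. The equation for $\theta(\eta a)$ is the $\beta$-law. Associativity and the unit laws give
\[
\toin{(\toin{\force z}x{\return\langle x,\refl\rangle})}w{\return\pi w}
=\toin{\force z}x{\return x}=\force z.
\]
This proves 1. For 2, note that in the presence of $p:\Id(\eta x,z)$ we have $\Gamma'=\Gamma'[\eta x/z]$ and $\ct B=\ct B[\eta x/z]$. So the right-hand side is well typed. The same use of associativity and $\beta$ reduces it to the thunk of $\toin{\force z}x{\force f}$, which is $f^*$. For 3, rewrite the leading $t$ on each side as $T\pi(\theta(t))$. The two sides become $\langle x,p\rangle\la\theta(t);k(x,t)$ and $\langle x,p\rangle\la\theta(t);k(x,\eta x)$, whose bodies are equal by $p$.
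\end{proof}

Equation \eqref{eq:L} is the lifting equation of \cite{BFS}. It says that after $x\la t$ we may exchange $t$ and $\eta x$. In particular, after running $u:T1$ we may exchange $u$ and $\skp$. We record three instances:
\begin{equation}\label{eq:cons}
t;t=t,\qquad u;v;u=u;v\quad(u,v:T1),\qquad x\la t;y\la t;k(x,y)=x\la t;k(x,x).
\end{equation}

\subsection{Categorical Semantics}
In any dCBPV- model, for $\Gamma\vdash u:T1$, define
\[
O_uA:=\Sigma_{t:TA}\Id_{T1}(|t|,u),\qquad \eta_u(a):=(u;\eta a):O_uA.
\]
We treat $O_uA$ as a subtype of $TA$. Clearly $TA\cong\Sigma_{u:T1}O_uA$. The next definition is that of a uniquely eliminating modality in \cite{RSS}, stated without universes or $\Pi$-types.

\begin{definition}[Modality]
We say that $O_u$ is a \emph{modality} if, for all types $\Gamma\vdash A$ and $\Gamma,t:O_uA\vdash C(t)$, substitution of $\eta_u(a)$ for $t$ is a bijection from terms $\Gamma,t:O_uA\vdash O_uC(t)$ to terms $\Gamma,a:A\vdash O_uC(\eta_ua)$.
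\end{definition}

\begin{theorem}[Classification of dCBPV+ Models]\label{thm:main}
For a dCBPV- model, the following are equivalent.
\begin{enumerate}
\item[(i)] It has a dependent Kleisli extension.
\item[(ii)] For each type $\Gamma\vdash A$ there is a term $\Gamma,z:TA\vdash\theta(z):TP(z)$ with
\[T\pi(\theta(z))=z\qquad\text{and}\qquad\theta(\eta a)=\eta\langle a,\refl\rangle.\]
\item[(iii)] Each term $\Gamma\vdash t:TA$ has exactly one certificate.
\item[(iv)] For each term $\Gamma\vdash u:T1$, the operator $O_u$ is a modality and $O_u\Id_{T1}(u,\skp)$ has an element.
\end{enumerate}
When these conditions hold, the dependent Kleisli extension is unique.
\end{theorem}
\begin{proof}
\emph{(i)$\Rightarrow$(ii).} This is part 1 of theorem \ref{thm:syn}.

\emph{(ii)$\Rightarrow$(iii).} The term $\theta(t)$ is a certificate of $t$. For $w=\langle x,p\rangle:P(t)$ we have $\eta w=\theta(\eta x)=\theta(t)$. Any certificate $s$ of $t$ has $|s|=|t|$, so
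\[
s=(w\la s;\eta w)=s;\theta(t)=|t|;\theta(t).
\]
The right-hand side does not depend on $s$.

\emph{(iii)$\Rightarrow$(i).} Write $\theta(t)$ for the certificate of $t$. By uniqueness, it commutes with substitution and $\theta(\eta a)=\eta\langle a,\refl\rangle$. Given $\Gamma\vdash\ct B$ and $\Gamma,x:A,p:\Id(\eta x,t)\vdash k:U\ct B$, define
\[
(x\La t;k):=(\langle x,p\rangle\la\theta(t);k).
\]
This operation has three properties.
\begin{enumerate}
\item[(a)] If $k$ is defined without the assumption $p$, then $x\La t;k=x\la t;k$.
\item[(b)] $x\La\eta a;k=k[a/x]$.
\item[(c)] If $r=(x\La t;n):TA'$, then $y\La r;k=x\La t;y\La n;k$.
\end{enumerate}
Property (a) follows from $T\pi(\theta(t))=t$, and (b) from the formula for $\theta(\eta a)$. For (c), observe that under the assumption $\eta x=t$, property (b) gives $r=n$. So the right-hand side of (c) is well formed, and by (a)
\[
r=(x\La t;r)=t;r.
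\]
It follows that $t;\theta(r)$ is a certificate of $r$, and hence equals $\theta(r)$. Therefore
\[
x\La t;y\La n;k\;=\;t;(y\La r;k)\;=\;\langle y,q\rangle\la(t;\theta(r));k\;=\;y\La r;k.
\]

Now put $f^*:=(x\La z;f)$ in the context $\Gamma,z:TA,\Gamma'$. This is well typed because $\eta x=z$ identifies $\Gamma'$ and $\ct B$ with their instances at $\eta x$, and it commutes with substitution. It interprets $\toin MxN$ as $x\La M;N$, whichever $\Gamma'$ and $\ct B$ are used in rule \eqref{eq:rule}. Moreover, annotations that differ by exchanging $\thunk M$ and $\eta x$ are equal in the scope of $x\La M$. The two unit laws and associativity now follow from (b), (a) and (c). Commutation with $\lambda_\alpha$ is the non-dependent law, applied to $\theta(M)$.

\emph{(iii)$\Rightarrow$(iv).} We may use (a)--(c) and \eqref{eq:cons}. The term $y\La u;\eta(\refl)$ has type $T\Id(u,\skp)$ and shape $u$, so it is the required element.

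Let $f(a):O_uC(\eta_ua)$ and $t:O_uA$. If $\eta x=t$, then $u=|t|=\skp$, and so $\eta_ux=t$. We can therefore define
\[
f^\dagger(t):=(x\La t;f(x)):TC(t).
\]
Its shape is $t;u=u;u=u$. Since $\eta_ua=(y\La u;\eta a)$, properties (c), (b) and (a) give
\[
f^\dagger(\eta_ua)=(y\La u;x\La\eta a;f(x))=u;f(a)=f(a);f(a)=f(a).
\]
Conversely, suppose $g(t):O_uC(t)$ satisfies $g(\eta_ua)=f(a)$. Since $|g(t)|=|t|$,
\[
g(t)=t;g(t)=(x\La t;g(t))=(x\La t;g(\eta_ux))=f^\dagger(t).
\]

\emph{(iv)$\Rightarrow$(ii).} Work in the context $\Gamma,u:T1$, and take $\epsilon:O_u\Id(u,\skp)$. The assumption $q:\Id(u,\skp)$ gives $\eta a=\eta_ua$, so we have a term
\[
(q\la\epsilon;\eta\langle a,\refl\rangle):O_uP(\eta_ua).
\]
Let $\theta_u(t):O_uP(t)$ be its extension along $\eta_u$. Then $T\pi(\theta_u(\eta_ua))=\epsilon;\eta a=\eta_ua$. By uniqueness of extensions into $O_uA$, we get $T\pi(\theta_u(t))=t$. Put $\theta(z):=\theta_{|z|}(z)$. If $z=\eta a$, then $u=\skp$, so $|\epsilon|=\skp$ and $\theta(\eta a)=\epsilon;\eta\langle a,\refl\rangle=\eta\langle a,\refl\rangle$.

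\emph{Uniqueness.} By theorem \ref{thm:syn}, any dependent Kleisli extension satisfies $f^*=(\langle x,p\rangle\la s;f)$ for a certificate $s$ of $z$ in the context $\Gamma,z:TA,\Gamma'$. By (iii) there is only one such $s$.
\end{proof}

\begin{remark}
Conditions (ii)--(iv) mention only $\Ccat$ and $T$, so the choice of $\Dcat$ is irrelevant. A map of models that preserves the dCBPV- structure preserves certificates, and hence dependent Kleisli extensions. The models of CBV and CBN dependent type theory that \cite{V15} obtains from a dCBPV+ model therefore involve no choices beyond the adjunction. When $T1\cong1$, condition (iv) says exactly that $T$ is a modality.
\end{remark}

\subsection{Models and Non-Models}\label{sec:models}
\subsubsection{A Family of Models: Generalized Dominances}
Work in a model of extensional DTT with $\Pi$-types. Given a closed type $\Dom$ and an element $e:\Dom$, put
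\[
[u]:=\Id_\Dom(u,e),\qquad \hat TX:=\Sigma_{u:\Dom}X^{[u]},\qquad\hat\eta x:=\langle e,\lambda_px\rangle.
\]
By function extensionality we have the following principle.
\begin{quote}
($*$) Two elements of $\hat TX$ are equal if they have the same first component $u$ and are equal under the assumption $u=e$.
\end{quote}
Suppose that $\sigma:\hat T\Dom\to\Dom$ satisfies
\begin{center}
(D1) $\sigma\langle u,\phi\rangle=e$ implies $u=e$;\qquad (D2) $\sigma(\hat\eta v)=v$.
\end{center}
For $y:\hat T\hat TX$, these laws show that $\sigma(\hat T\pi_1(y))=e$ implies $y=\hat\eta\hat\eta x$ for a unique $x$. Let $\hat\mu(y):\hat TX$ have first component $\sigma(\hat T\pi_1(y))$ and second component this $x$. We call $(\Dom,e,\sigma)$ a \emph{generalized dominance} if, in addition,
\begin{center}
(D3) $\sigma\langle u,\lambda_pe\rangle=u$;\qquad (D4) $\sigma\circ\hat\mu_\Dom=\sigma\circ\hat T\sigma$.
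\end{center}
Rosolini's dominances are the case where $u$ is determined by the proposition $[u]$. On sets, $\Dom=1+E$ gives the exception monad.

\begin{theorem}\label{thm:dom}
For a generalized dominance, $\hat T$ is an indexed monad whose Eilenberg--Moore adjunction is a dCBPV+ model.
\end{theorem}
\begin{proof}
Everything is defined in the internal language, so it is stable under substitution. On first components, the monad laws are (D2), (D3) and (D4). When the first component is $e$, the argument of each law is an iterated unit applied to some $x$, and both sides are $\hat\eta x$. So the laws hold by ($*$). The term $\theta\langle u,a\rangle:=\langle u,\lambda_p\langle a(p),\refl\rangle\rangle$ satisfies condition (ii) of theorem \ref{thm:main}.
\end{proof}

\subsubsection{All Models on Sets}
\begin{theorem}[Monads on Sets]
A monad on $\Set$, acting pointwise on $\Fam(\Set)$, has a dependent Kleisli extension if and only if it is isomorphic to an exception monad $E+(-)$, to the constant monad $1$, or to the monad that sends $\emptyset$ to $\emptyset$ and every other set to $1$.
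\end{theorem}
\begin{proof}
Exception monads are covered by theorem \ref{thm:dom}. For the other two, $TA$ has at most one element, so $\pi:P(t)\to A$ is a bijection and (iii) holds.

Conversely, assume (iii). If $\eta0=\eta1$ in $T2$, then sequencing shows that every $TA$ has at most one element, which leaves the last two monads. Otherwise put $E:=T\emptyset$ and consider the canonical monad morphism $E+A\to TA$. It is surjective: if $t$ is not of the form $\eta a$, then $P(t)=\emptyset$, and the certificate of $t$ is a preimage in $E$.

It is also injective. Distinct elements of $A$ are separated by a map to $2$, so $\eta$ is injective. If $E\neq\emptyset$, the Kleisli extension of any map $A\to T\emptyset$ is a retraction of $E\to TA$. Finally, if $\eta a$ came from $E$, then $\eta a;\eta0$ and $\eta a;\eta1$ would be equal, contrary to assumption.
\end{proof}

In particular, the tentative extension $f^*(t)=\ct B(t)\cap\bigcup_{a\in t}f(a)$ for the powerset monad in \cite[section 4.3]{V15} does not validate the equations of dCBPV+. It gives $\theta(\{0,1\})=\emptyset$, which is not a certificate.

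\subsubsection{Non-Models: Writing, Reading, State, Choice and Control}
Changing the base category does not rescue the usual monads. Call a type a \emph{proposition} if any two variables of that type are equal.

\begin{theorem}[Standard Monads]
In any model of extensional DTT with $\Pi$-types, let $\mathcal M$ be a closed monoid and let $S,R$ be closed types.
\begin{enumerate}
\item The writer monad $\mathcal M\times(-)$ has a dependent Kleisli extension iff $\mathcal M\cong1$.
\item The reader monad $(-)^S$ and the state monad $(S\times-)^S$ each have one iff $S$ is a proposition.
\item The continuation monad $R^{(R^-)}$ has one iff $R$ is a proposition.
\end{enumerate}
\end{theorem}
\begin{proof}
1. A certificate of $\langle m,\langle\rangle\rangle$ contains a proof that $m$ is the unit. The converse is clear.

2. Take $t:TS$ to be $\lambda_ss$ or $\lambda_s\langle s,s\rangle$, respectively. Evaluating a certificate of $t$ at any $s:S$ gives an $x:S$ with $\eta x=t$. This says that every $s':S$ equals $x$. Conversely, if $S$ is a proposition, both monads are isomorphic to $(-)^S$, and $\theta(t):=\lambda_s\langle t(s),\refl\rangle$ satisfies (ii).

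3. If $R$ is a proposition, so is $TA$. Then $\pi$ is invertible and (iii) holds. Conversely, the last equation in \eqref{eq:cons} gives
\[
t(\lambda_xt(\lambda_yK(x,y)))=t(\lambda_xK(x,x))
\]
for all $t:TA$ and $K:A\times A\to R$. Given $r_1,r_2:R$, take $A=1+R$, write $\star$ for the element of the first summand, and put
\[
t(k):=k(\mathsf{inr}(k(\star))),\qquad K(x,\mathsf{inr}\,r):=r,\quad K(\mathsf{inr}\,r,\star):=r_1,\quad K(\star,\star):=r_2.
\]
Then $t(\lambda_yK(x,y))=K(x,\star)$, so the left-hand side is $K(\mathsf{inr}\,r_2,\star)=r_1$. The right-hand side is $K(\mathsf{inr}\,r_2,\mathsf{inr}\,r_2)=r_2$.
\end{proof}

Changing the monad does not help either, as long as the usual laws of the effect are kept. By \eqref{eq:cons}, printing a string twice is always equal to printing it once. For choice and state the collapse is complete.

\begin{theorem}[Collapse]\label{thm:collapse}
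Suppose that a dCBPV+ model has one of the following.
\begin{enumerate}
\item An idempotent, commutative choice: a closed $c:T2$ with $|c|=\skp$ and $T(\neg)(c)=c$.
\item A one-bit store: closed $\rd:T2$ and $\wrt_0,\wrt_1:T1$ with $\wrt_i;\wrt_j=\wrt_j$, $\wrt_i;\rd=\wrt_i;\eta i$ and $(i\la\rd;\wrt_i)=\skp$.
\end{enumerate}
Then any two computations of the same type are equal.
\end{theorem}
\begin{proof}
By sequencing with a case distinction, it suffices to show $\eta0=\eta1$. In case 1, write $\oplus$ for exclusive or. Then \eqref{eq:cons} gives
\[
\eta0=(x\la c;y\la c;\eta(x\oplus y))=(x\la c;y\la c;\eta(x\oplus\neg y))=\eta1.
\]
In case 2, it gives $\wrt_0=\wrt_0;\wrt_1;\wrt_0=\wrt_0;\wrt_1=\wrt_1$. Hence $\rd;\wrt_i=\skp$ for each $i$, and $\eta i=\rd;\wrt_i;\eta i=\rd;\wrt_i;\rd=\rd$.
\end{proof}

\subsection{Operational Semantics and Effects}\label{sec:op}
Computations of dCBPV+ are run on Levy's CK-machine. All we need about it is that if $M$ can run to $\return V$, then $\toin Mx{\return W}$ can run to $\return W[V/x]$.

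\begin{theorem}[The Cost of Subject Reduction]
Consider an extension of dCBPV+ by effects and typing rules, in which the equations of dCBPV+ are still imposed whenever both sides have the same type. Suppose that it satisfies subject reduction. If a closed $M:FA$ can run to $\return V$, with $V:A$, then $M=\return V$ is provable.
\end{theorem}
\begin{proof}
The computation $\toin Mx{\return\langle x,\refl\rangle}$ can run to $N:=\return\langle V,\refl\rangle$. So $N:FP(\thunk M)$. In the context $w:P(\thunk M)$ we have $M=\return\pi w$. Hence
\[
M=\toin NwM=\toin Nw{\return\pi w}=\return V.\qedhere
\]
\end{proof}

The subtyping rules of \cite[section 4.4]{V15} pass from $\ct B[\thunk M'/z]$ to $\ct B[\thunk M/z]$ when $M$ performs an effect and continues as $M'$. They supply the typing of $N$ directly. With extensional identity types, the resulting calculus therefore proves $\mathsf{print}\;m.\,\return\langle\rangle=\return\langle\rangle$ and, if erratic choice is present, $\return0=\return1$.

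\section{The Simply Typed Fragment of dCBPV+}
Equation \eqref{eq:L} mentions no dependent types, so dCBPV+ is not conservative over simple CBPV. We now show that \eqref{eq:L} is the whole difference.

By a \emph{simple theory} we mean an extension of simply typed CBPV, with finite sums, by base value types, constants of value type and equations in context. Effects are included through constants of thunk type. Any theory with an error or divergence has a closed computation of type $F0$.

\begin{theorem}[Conservativity]\label{thm:cons}
Let $\mathbb T$ be a simple theory with a closed computation of type $F0$. An equation between simply typed computations is provable from $\mathbb T$ in dCBPV+ if and only if it is provable from $\mathbb T$ and \eqref{eq:L} in simple CBPV.
\end{theorem}

The plan is to represent the syntactic monad by a generalized dominance. For commutative monads, a representation by partial map classifiers is due to \cite{BFS}. Our category $\Kcat$ is a non-commutative version of the category of total maps obtained by splitting restriction idempotents, whose extensivity is studied by Cockett and Lack \cite{CL}. Their idempotents commute and ours need not, so we verify everything directly.

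\begin{proof}
One direction is theorem \ref{thm:syn}. For the other, let $\Vcat$ be the category of simple value types and of values modulo $\mathbb T$ and \eqref{eq:L}. It is distributive, $T$ is a strong monad on it, and each $U\ct B$ is a $T$-algebra. The objects $U(A\Rightarrow\ct B)$ and $U\Pi_i\ct B_i$ are an exponential and a product, with the pointwise algebra structures. The given computation yields elements $\fail:TA$ for all $A$, with $(x\la\fail;k)=\fail$. We omit the argument $z$ of maps with domain $Z$.

\medskip\noindent\emph{Step 1: the category $\Kcat$.}
An object is a pair $(Z,w)$ with $w:Z\to T1$ in $\Vcat$. A morphism $(Z,w)\to(X,u)$ is a map $f:Z\to TX$ with
\[
|f|=w\qquad\text{and}\qquad(x\la f;u(x))=w.
\]
These conditions are closed under Kleisli composition. By \eqref{eq:cons} we have $w;f=f$, and by \eqref{eq:L}
\begin{equation}\label{eq:unit}
(x\la f;u(x);\eta x)=(x\la f;u(x);f)=w;f=f.
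\end{equation}
So we obtain a category in which the identity of $(Z,w)$ is $w;\eta z$. Define $J:\Vcat\to\Kcat$ by $JA:=(A,\skp)$ and $Jg:=\eta\circ g$. A morphism $(Z,w)\to JA$ is just a map $Z\to TA$ of shape $w$. By \eqref{eq:unit}, the morphism $m_u:(X,u)\to JX$ given by $u(x);\eta x$ is monic, and $f:(Z,w)\to JX$ factors through it iff $(x\la f;u(x))=w$.

\medskip\noindent\emph{Step 2: codes.}
Let $X=U\ct B$. The \emph{code} of $f:(Z,w)\to JX$ is the map $g:=(x\la f;x):Z\to X$. It satisfies $w;g=g$. It determines $f$, because \eqref{eq:L} gives
\[
w;\eta g=(x\la f;\eta(x'\la f;x'))=(x\la f;\eta x)=f.
\]
Conversely, for any $g:Z\to X$, the morphism $Jg\circ m_w=w;\eta g$ has code $w;g$. So morphisms $(Z,w)\to JX$ correspond bijectively to maps $g$ with $w;g=g$. Taking $w=\skp$, we see that $J$ is injective on maps into $U\ct B$.

The object $J1$ is terminal, since $w$ is the only map $Z\to T1$ of shape $w$. Put $\Dom:=JT1$ and $e:=J\skp:J1\to\Dom$. The constant morphism $e:(Z,w)\to\Dom$ has code $w$. For $u:X\to T1$ and $f:(Z,w)\to JX$, where $X$ is now arbitrary, $Ju\circ f$ has code $x\la f;u(x)$. By step 1, therefore,
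\begin{equation}\label{eq:sub}
(X,u)\text{ is the subobject of }JX\text{ on which }Ju=e.
\end{equation}
If a morphism $(Z,w)\to\Dom$ has code $u$, then $u;w=w;u;w=w;u=u$. So $(Z,u)$ is contained in $(Z,w)$, and by \eqref{eq:sub} it is the subobject on which that morphism equals $e$.

\medskip\noindent\emph{Step 3: products and exponentials.}
Let $f:Z\to TA$ and $g:Z\to TA'$ have shape $w$. Then $x\la f;y\la g;\eta\langle x,y\rangle$ has shape $w$. Its projections are $(x\la f;f;\eta x)=f$ and $g;g=g$. Any $h:Z\to T(A\times A')$ of shape $w$ is recovered from its projections in this way, by the last equation of \eqref{eq:cons}. So $J$ preserves finite products.

By \eqref{eq:sub}, it follows that $(Z,w)\times JA=(Z\times A,w)$. Let $X=U\ct B$. Since $X^A$ has the pointwise algebra structure, transposition matches the maps $g:Z\to X^A$ satisfying $w;g=g$ with the maps $Z\times A\to X$ satisfying the same equation. By step 2, evaluation therefore exhibits $J(X^A)$ as $(JX)^{JA}$.

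\medskip\noindent\emph{Step 4: sums.}
The object $J0$ is initial, and $(X+Y,[u,v])$ is the coproduct of $(X,u)$ and $(Y,v)$. In particular, $J$ preserves finite coproducts. We claim that $\Kcat$ is extensive \cite{CLW}. It suffices to show that $+:\Kcat\times\Kcat\to\Kcat/J2$ is an equivalence, since the general condition follows by slicing. For $i,b:2$, let $\chi_i(b):T1$ be $\skp$ if $b=i$ and $\fail$ otherwise.

For essential surjectivity, take $f:(Z,w)\to J2$ and put $w_i:=(b\la f;\chi_i(b))$. By \eqref{eq:L}, we have $w_i;w=w_i$ and $(b\la f;w_b)=w$. Hence
\[
m(i,z):=w_i;\eta z\qquad\text{and}\qquad n(z):=(b\la f;\eta\langle b,z\rangle)
\]
are morphisms between $(Z,w_0)+(Z,w_1)$ and $(Z,w)$, and $n$ lies over $J2$ by \eqref{eq:unit}. They are inverse:
\[
m\circ n=(b\la f;w_b;\eta z)=w;\eta z,\qquad
n\circ m=(b\la f;\chi_i(b);\eta\langle b,z\rangle)=w_i;\eta\langle i,z\rangle.
\]
The last equality holds by cases on $b$.

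For full faithfulness, suppose that $h:(Z,w)\to(Y_0,v_0)+(Y_1,v_1)$ lies over the point $i$ of $J2$. By \eqref{eq:unit}, this means that $T(\mathsf{tag})(h)=w;\eta i$, where $\mathsf{tag}:Y_0+Y_1\to2$. We must show that $h=T(\mathsf{in}_i)(h')$ for a unique $h':Z\to TY_i$; such an $h'$ is automatically a morphism into $(Y_i,v_i)$. Let $r:Y_0+Y_1\to TY_i$ be $\eta$ on $Y_i$ and $\fail$ on the other summand. It is a Kleisli retraction of $\mathsf{in}_i$, so the only candidate is $h':=(y\la h;r(y))$. This works, because by \eqref{eq:L}
\[
T(\mathsf{in}_i)(h')=(y\la h;\chi_i(\mathsf{tag}\,y);\eta y)=(y\la h;\chi_i(\mathsf{tag}\,y);h)=w;h=h.
\]

Let $\Ecat$ be the category of finite-product-preserving functors $\Kcat^{op}\to\Set$. Since $\Kcat$ is extensive, this is the topos of sheaves for the subcanonical coverage by finite coproducts. Its limits and dependent products are computed as in presheaves. The Yoneda embedding $\Kcat\to\Ecat$ preserves finite coproducts, as well as all limits and exponentials that exist. From now on we regard $J$ as a functor into $\Ecat$.

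\medskip\noindent\emph{Step 5: the monad.}
Form $\hat T$ on $\Ecat$ from $(\Dom,e)$ as in section \ref{sec:models}. The morphism $J\eta$ sends $f:(Z,w)\to JA$ to the element of $JTA$ with code $f$. The morphism $J|{-}|:JTA\to\Dom$ sends the code $t$ to the code $|t|$. So $J\eta$ is the inclusion of the fibre of $J|{-}|$ over $e$. This gives a map
\[
c_A:JTA\to\hat T(JA),
\]
natural in $A$, with $c_A\circ J\eta=\hat\eta$. It pairs the shape $u$ of an element with the preimage of that element under $J\eta$, which exists on $[u]$.

The map $c_A$ is invertible. Indeed, by step 2, an element of $\hat T(JA)$ at stage $(Z,w)$ consists of a map $u:Z\to T1$ with $w;u=u$ and a morphism $(Z,u)\to JA$, that is, a map $t:Z\to TA$ with $|t|=u$. An element of $JTA$ at that stage is a map $t:Z\to TA$ with $w;t=t$. Its restriction to $(Z,|t|)$ has code $|t|;t=t$, so $c_A(t)=(|t|,t)$. This is a bijection, because $t=|t|;t$ shows that $w;t=t$ is equivalent to $w;|t|=|t|$.

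Put $\sigma:=J\mu_1\circ c_{T1}^{-1}$, where $\mu$ is the multiplication of $T$. The unit laws of $T$ give (D2) and (D3). For (D1), let $y:Z\to TT1$ be a code at stage $(Z,w)$ that $J\mu_1$ sends to $e$. This means that $(v\la y;v)=w$. Two uses of \eqref{eq:L} give
\[
y=w;y=(v\la y;v;y)=(v\la y;v;\eta v)=(v\la y;v;\eta\,\skp)=w;\eta\,\skp.
\]
So $|y|=w$, which is the code of $e$, as required.

Thus $\hat\mu$ is defined, and we claim that $c_A\circ J\mu_A=\hat\mu\circ\hat Tc_A\circ c_{TA}$. By naturality, both sides have first component $J(\mu_1\circ T|{-}|)$. Where this is $e$, the argument has the form $J\eta(J\eta(a))$ by (D1) and (D2), and both sides are $\hat\eta a$. So the claim follows from ($*$). Likewise $c$ commutes with the strengths, since these preserve shapes and agree on units. Transporting $\mu_1\circ\mu_{T1}=\mu_1\circ T\mu_1$ along $c$ now gives (D4). Hence $(\Dom,e,\sigma)$ is a generalized dominance, and $c:JT\cong\hat TJ$ respects the strong monad structures.

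\medskip\noindent\emph{Step 6: conclusion.}
Present the topos $\Ecat$ as a strict model of extensional DTT \cite{Hofmann}. By theorem \ref{thm:dom}, the algebras of $\hat T$ form a dCBPV+ model. Interpret the base types and constants of $\mathbb T$ by their images under $J$. By steps 3--5, $J$ preserves all the structure used to interpret simple CBPV. So, by induction and up to the canonical isomorphisms, a simple value type $A$ denotes $JA$, a simple computation type $\ct B$ denotes the algebra $JU\ct B$, and each term denotes its image under $J$. In particular, the equations of $\mathbb T$ hold. If dCBPV+ proves $M=N$ from $\mathbb T$, then $J(\thunk M)=J(\thunk N)$. By step 2, $\thunk M=\thunk N$ in $\Vcat$.
\end{proof}

\begin{remark}
Sums and $\fail$ are used only in step 4. If we omit that step and take $\Ecat$ to consist of all presheaves, we obtain the same theorem for every theory in the sum-free fragment of simple CBPV, with no assumption about $F0$.
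\end{remark}

\section{Dependent Kleisli Extensions with Intensional Identity Types}\label{sec:int}
Let \emph{intensional dCBPV+} be the calculus with the $\eta$-law for $\Id$ removed and everything else unchanged. Then \eqref{eq:L} is no longer forced, and the restriction on monads disappears.

\subsection{Some Basic Models}
The construction gives each type two levels, only one of which is visible to other types. It is in the spirit of Streicher's models of intensional type theory \cite{Streicher}. The second case realizes a model of printing whose possibility is suggested in \cite[section 4.3]{V15}.

\begin{theorem}[Models for All Monads]\label{thm:int}
\leavevmode
\begin{enumerate}
\item For every monad $T$ on $\Set$, intensional dCBPV+ has a model in which simply typed computations have their usual denotations in $T$-algebras and $\Id_2(0,1)$ is empty.
\item For every monoid $\mathcal M$, it has a model in which the computations $\mathsf{print}\;m.\,\return\langle\rangle$ are pairwise distinct, and $\Id_{UF2}(t,t')$ is inhabited, for closed $t,t'$, exactly when they return the same Boolean.
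\end{enumerate}
\end{theorem}
\begin{proof}
In case 2, put $T:=\mathcal M\times(-)$. An \emph{observed set} is a set $X$ of elements with a function $x\mapsto\bar x$ to a set $\bar X$ of observations. Contexts are observed sets, and substitutions are commuting squares. A value type over $\Gamma$ is a family $A(\delta)$ of observed sets indexed by $\delta\in\bar\Gamma$. A value is a pair of families $a(\gamma)\in A(\bar\gamma)$ and $a^\circ(\delta)\in\bar A(\delta)$ such that $\overline{a(\gamma)}=a^\circ(\bar\gamma)$. Context extension, $1$, $\Sigma$ and finite sums are formed as for families of sets, on both levels. They satisfy their $\beta$- and $\eta$-laws.

If $a^\circ(\delta)\ne b^\circ(\delta)$, let both levels of $\Id_A(a,b)(\delta)$ be empty. Otherwise let it have one observation, and let its elements be the $x\in A(\delta)$ with $\bar x=a^\circ(\delta)$. Reflexivity at $a$ has element part $a$. A value $p$ of $\Id_A(a,b)$ determines the value $(p,a^\circ)$ of $A$, and we interpret pattern matching on $p$ by substituting this value in the branch. The result has the required type, because types depend only on observations. The $\beta$-law is immediate.

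A computation type is a value type with a $T$-algebra structure on each set of elements. In case 1 we require each set of observations to be a singleton. In case 2 we require $\overline{m\cdot x}=\bar x$. The functor $U$ forgets the algebra structure, and computations of $\ct B$ are values of $U\ct B$. Stacks are the maps that are homomorphisms on elements, for each $\gamma$. The elements of $FA(\delta)$ form the free algebra $T(A(\delta))$. In case 2 its observation map is $\langle m,a\rangle\mapsto\bar a\in\bar A(\delta)$. Finite products are taken on both levels. The observations of $(\Pi_{x:A}\ct B)(\delta)$ are the dependent functions $f^\circ$ on observations. Its elements are the pairs $(f,f^\circ)$, where $f$ is a dependent function on elements with $\overline{f(a)}=f^\circ(\bar a)$. The algebra structure acts pointwise on $f$. All these constructions commute strictly with substitution, and abstraction and application are mutually inverse.

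It remains to interpret rule \eqref{eq:rule}. In case 1, $UFA$ has only one observation. So the instances of $\Gamma'$ and $\ct B$ at $\thunk M$ and at $\eta x$ are literally the same. We apply the ordinary Kleisli extension of $a\mapsto N(\gamma,a,\gamma')$ to $M(\gamma)$. In case 2, let $M(\gamma)=\langle m,a\rangle$. This has the same observation as $\eta a$, so $m\cdot N(\gamma,a,\gamma')$ is defined and has the required type. We take it as the element part, and $N^\circ(\delta,M^\circ(\delta),\delta')$ as the observation part.

In both cases the formula on elements is the usual one for sequencing into a $T$-algebra, and the formula on observations is trivial or a substitution. The sequencing equations follow. The operations of $T$ act through the algebra structures and leave observations unchanged. The remaining claims can be read off from the definitions of $\Id$ and $F$.
\end{proof}

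\subsection{What Can Types Observe?}
The first model covers state, erratic choice and continuations, but its types cannot tell any two thunks apart. For state and choice this is unavoidable, up to the monad. The following statement is close in spirit to the inconsistency arguments of \cite{Herbelin,PT}.

\begin{theorem}[Propositional Collapse]
In intensional dCBPV+ with either of the effects of theorem \ref{thm:collapse}, the type $F\Id_{U\ct B}(z,z')$ is inhabited for all $z,z':U\ct B$.
\end{theorem}
\begin{proof}
Write $a\approx b$ if $F\Id(a,b)$ is inhabited in the current context. By $\Id$-elimination into computation types, $\approx$ is an equivalence relation preserved by all maps. The term $\theta(t)$ of theorem \ref{thm:syn} is still well typed. So when proving $a\approx b$, we may first run $\theta(t)$ and thereby assume that $\eta x\approx t$ for some $x$.

For choice, $\eta x\approx c$ gives $\eta(\neg x)\approx T(\neg)(c)=c$. By cases on $x$, we get $\eta0\approx\eta1$. For state, we have $\skp\approx\wrt_i$, and so $\rd\approx\wrt_i;\rd=\wrt_i;\eta i\approx\eta i$ for both $i$. Again $\eta0\approx\eta1$. Now apply the Kleisli extension of the map $2\to U\ct B$ with values $z$ and $z'$.
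\end{proof}

\section{Future Work}
Theorem \ref{thm:main} describes all models of dCBPV+ with extensional identity types. Two questions are left open. Firstly, we have not proved theorem \ref{thm:cons} for theories that have sums but no closed computation of type $F0$, since step 4 uses $\fail$ to split an object along a Boolean. Secondly, theorem \ref{thm:int} constructs intensional models but does not classify them. It would be interesting to know whether their monads are always sums of modalities up to propositional equality. Our proof uses equality reflection throughout, so it does not answer this.

\end{document}
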